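\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\bV}{\mathbf V}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Characterization of the scattering amplitude for the Dirac equation with short-range electromagnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{{\bf Abstract}}\bigskip

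\noindent We give necessary and sufficient conditions for a family of operators $S(E)$, given for large $|E|$, to be the scattering matrix of the three-dimensional Dirac equation with smooth electric and magnetic potentials that decay as $|x|^{-\rho}$, $\rho>1$. The conditions are unitarity, the existence of a high-energy expansion with a scalar leading term and otherwise unspecified coefficients, and a family of sum rules of Faddeev type. They involve only real energies and real momenta. The potentials have infinite range and arbitrary size, and nothing is assumed about their bound states or exceptional points. We obtain in this way a one-to-one correspondence between short-range electromagnetic fields and an explicitly described class of amplitudes.

\section{Introduction.}

Let
\begin{equation}
H_0=-i\alpha\cdot\nabla+m\beta,\qquad m>0,
\end{equation}
be the free Dirac operator in $L^2(\R^3;\C^4)$. All choices of the Dirac matrices are unitarily equivalent, and we work with
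\[
\alpha_j=\begin{pmatrix}\sigma_j&0\\0&-\sigma_j\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&I\\I&0\end{pmatrix},
\]
where $\sigma_j$ are the Pauli matrices. The perturbed operator is
\begin{equation}
H=H_0+\bV,\qquad \bV=V+\alpha\cdot A .
\end{equation}
The electric potential $V$ and the magnetic potential $A$ are real and satisfy, for all multi-indices $j$,
\begin{equation}
|\partial^jV(x)|+|\partial^jA(x)|\le C_j(1+|x|)^{-\rho-|j|},\qquad \rho>1. \label{class}
\end{equation}
This class grows as $\rho$ decreases, and we fix $\rho\in(1,3)$. The scattering matrix $S(E)$ depends only on $V$ and on the magnetic field $B=\operatorname{rot}A$.

Uniqueness and reconstruction for this equation have been studied in detail. Ito \cite{It} recovered $V$ and $B$ from the high-energy limit of the scattering amplitude for $\rho>3$, and Jung \cite{Ju} recovered them by a time-dependent method. Naumkin and Weder \cite{NW}, following Yafaev \cite{Ya}, found the complete high-energy expansion of the amplitude in the class (\ref{class}) and deduced reconstruction formulae for all $\rho>1$. For results at a fixed energy see \cite{Is}, \cite{NT} and \cite{NW}.

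All these results start from an amplitude that is known to come from a potential. The characterization problem asks which functions are amplitudes. Since the amplitude depends on five variables and the potentials on three, the answer must contain strong constraints. In \cite{NW} this problem is singled out as the hardest of the inverse problems, and some necessary conditions are derived.

For the Schr\"odinger equation the problem has a long history. Faddeev \cite{Fa} introduced direction-dependent amplitudes, which are computed from the physical one by integral equations on spherical caps. He identified their analyticity as the condition that expresses locality of the potential. Newton \cite{Ne} gave another condition, based on a generalized Marchenko equation. Nachman and Ablowitz \cite{NA} and Beals and Coifman \cite{BC} found the $\bar\partial$-equation for Faddeev's amplitudes. Characterization theorems were proved by Henkin and Novikov \cite{HN} and by Weder \cite{W1}, and at zero energy, for small potentials, by Novikov \cite{No}. This theory rests on the fact that a scalar potential is a small perturbation of the Laplacian at large real or complex momenta. Isozaki \cite{Is} extended Faddeev's amplitudes to the Dirac equation, but we know of no published characterization theorem for it in three dimensions.

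In the class (\ref{class}) there are three obstacles. First, $S(E)$ does not tend to the identity as $|E|\to\infty$, so no range of energies is perturbative. Second, the potentials decay slowly. The amplitude is unbounded on the diagonal and in general is not analytic in the angles, so the dispersion relations at fixed momentum transfer that hold for interactions of finite range are not available. Third, for large potentials Faddeev's equations may fail to be solvable at some exceptional points.

Our main result, Theorem \ref{main}, characterizes the amplitudes of the potentials (\ref{class}) by three conditions, none of which mentions a potential. The first is unitarity. The second is the existence of an expansion in inverse powers of the momentum with a scalar leading term; no relation between the coefficients is assumed. The third is a family of sum rules, which is Faddeev's analyticity condition adapted to the Dirac equation. It is imposed only on caps of radius greater than some $r_0\ge0$, and for large $r_0$ the equations on these caps are automatically solvable. Every potential (\ref{class}) satisfies the conditions for some $r_0$. Conversely, a function that satisfies them is the amplitude of a unique pair $(V,B)$ at all momenta greater than $r_0$. We do not give intrinsic conditions for the momenta below $r_0$. That part of the amplitude contains no free data, since it is determined by $V$ and $B$.

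The proof of sufficiency has three steps. We first show that on large caps Faddeev's equation becomes a Wiener--Hopf equation on a half-plane, whose solution on the boundary is the logarithm of the symbol, for either side of the boundary. Together with the sum rules, this produces a potential whose amplitude agrees with the given one to all orders in $1/E$. Next, a Carleman estimate for the $\bar\partial$-equation at infinity shows that the two Faddeev amplitudes coincide. This step takes the place of a contraction argument and needs no smallness. Finally, a Volterra argument on great circles gives the equality of the physical amplitudes. Our localization near the boundary of a cap follows the local principle of Simonenko \cite{Si}. The appearance of the logarithm is an on-shell relative of an identity of Eskin and Ralston \cite{ER}, and the last step resembles Cormack's treatment of the Radon transform \cite{Co}.

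Section 2 collects notation and known results, and Section 3 states the theorem. In Section 4 we study the equations on caps. Necessity is proved in Section 5. In Section 6 we construct the potential, and in Section 7 we complete the proof of sufficiency.

\section{Basic notions.}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $D=-i\nabla$, $L^2_s=\langle x\rangle^{-s}L^2(\R^3;\C^4)$ and $\hat u(\xi)=(2\pi)^{-3/2}\int e^{-ix\cdot\xi}u(x)\,dx$. By $H^\infty$ we denote the bounded holomorphic functions in the unit disc, identified with their boundary values.

For real $E$ with $|E|>m$ we put
\[
\nu=\sqrt{E^2-m^2},\qquad \kappa=(\sgn E)\,\nu,\qquad \Sigma_E=\{k\in\R^3:|k|=\nu\},\qquad \Lambda(\xi)=\alpha\cdot\xi+m\beta+E .
\]
Integrals over $\Sigma_E$ are taken with respect to area. For $k\in\Sigma_E$ the matrix $\Lambda(k)/2E$ is an orthogonal projection. Let $\mathcal H(E)$ consist of the functions in $L^2(\Sigma_E;\C^4)$ with values in its range, and let $(\Gamma_0u)(k)=(|E|/\nu)^{1/2}(2E)^{-1}\Lambda(k)\hat u(k)$. If $R_0$ and $R$ are the resolvents of $H_0$ and $H$, then $R_0(E+i0)-R_0(E-i0)=2\pi i\,\Gamma_0^*\Gamma_0$, and the scattering matrix is the unitary operator
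\begin{equation}
S(E)=I-2\pi i\,\Gamma_0T\Gamma_0^*,\qquad T=\bV-\bV R(E+i0)\bV, \label{stat}
\end{equation}
in $\mathcal H(E)$. It is the scattering matrix of \cite{NW}, transported from the unit sphere to $\Sigma_E$, and it is norm continuous in $E$. For every $r_1>0$ the operators $R_0(E\pm i0)$ and $R(E\pm i0)$ are bounded from $L^2_{\rho/2}$ to $L^2_{-\rho/2}$ uniformly for $\nu\ge r_1$ (\cite[Proposition 4.1]{It}, \cite[Proposition 6.13]{NW}). Hence $T:L^2_{-\rho/2}\to L^2_{\rho/2}$ and $\Gamma_0:L^2_{\rho/2}\to\mathcal H(E)$ are uniformly bounded too.

We use two-component spinors, as in \cite{FG}. Put $Q(k)=E-\sigma\cdot k$. The range of $\Lambda(k)$ consists of the vectors $(u,m^{-1}Q(k)u)$, $u\in\C^2$. Thus $\mathcal H(E)$ is identified with $L^2(\Sigma_E;\C^2)$, with the norm
\begin{equation}
\|u\|^2_{\mathcal H(E)}=\frac{2E}{m^2}\int_{\Sigma_E}u(k)^*Q(k)u(k)\,dk. \label{norm}
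\end{equation}
If an operator in $\mathcal H(E)$ has the $4\times4$ kernel $X(l,k)$, its $2\times2$ kernel in these coordinates is $\frac{2E}{m}[X(l,k)]_{12}$, where $[\,\cdot\,]_{12}$ is the upper right block. We call the $2\times2$ kernel of $S(E)-I$ the \emph{scattering amplitude} and denote it by $f_{\bV}(l,k;E)$.

A function $u$ is a symbol of order $d$ if $|\partial^ju(x)|\le C_j\langle x\rangle^{d-|j|}$ for all $j$. For a unit vector $v$ we put
\[
(\mathcal F_v\Phi)(p)=(2\pi)^{-2}\int_{v^\perp}e^{-iy\cdot p}\Phi(y)\,dy,\quad p\in v^\perp,\qquad\quad w_M(p)=|p|^{\rho-3}\langle p\rangle^{-M}.
\]
Since $1<\rho<3$, a dyadic decomposition gives the following standard facts. The Fourier transforms of the symbols of order $-\rho$ on $\R^3$, and those of the symbols of order $1-\rho$ on a plane, are exactly the integrable functions $c$ that are smooth for $p\ne0$ and satisfy
\begin{equation}
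|\partial^jc(p)|\le C_{j,M}\,|p|^{-|j|}w_M(p)\qquad\text{for all }j,M. \label{fourier}
\end{equation}
Moreover, $\mathcal F_v$ sends $\int_\R V(y+tv)\,dt$ to $(2\pi)^{-1/2}\hat V(p)$.

We need two known results. The first is the main theorem of \cite{NW} (Theorems 6.3 and 6.5 there, with the approximate solutions of Section 5).

\begin{proposition}\label{nw}
Let (\ref{class}) hold and let $\nu\ge r_1>0$. Then $S(E)-I$ is an integral operator. Its $4\times4$ kernel at $(\nu\omega,\nu\theta)$ is smooth for $\omega\neq\theta$. For $|\omega-\theta|\ge c>0$ the kernel and its derivatives decay faster than any power of $|E|$. For every $q$ there is $N$ such that, uniformly in $\omega_0\in\mathbb S^2$ and in $\omega\ne\theta$ within a fixed small distance of $\omega_0$, the kernel equals
\[
\frac{|E|}{(2\pi)^2\nu}\int_{\omega_0^\perp}e^{-i\nu y\cdot(\omega-\theta)}\,\mathbf h_N\,dy+O(|E|^{-q}),\qquad
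\mathbf h_N=(\sgn E)\,a_N^+(y,\omega)^*(\alpha\cdot\omega_0)\,a_N^-(y,\theta).
\]
Here, with $v=(\sgn E)\,\omega$,
\[
a_N^\pm(y,\omega)=e^{i\Phi^\pm}\Big(\frac{\Lambda(\nu\omega)}{2E}+\sum_{j=1}^N\nu^{-j}b_j^\pm\Big),\qquad
\Phi^\pm=\pm\int_0^\infty\Big(\frac{|E|}{\nu}V+v\cdot A\Big)(y\pm tv)\,dt .
\]
\end{proposition}

The matrices $b_j^\pm$ are built from $V$, $A$, $\alpha$, $\nu/E$ and $\Lambda(\nu\omega)/2E$ by products, differentiations and integrations along the same rays. It is seen from these formulae that $\Phi^\pm$ and $b_j^\pm$ are symbols of order $1-\rho$ in $y\in\omega_0^\perp$ that depend smoothly on $\omega_0$, $\omega$ and $1/\nu\in[0,1/r_1]$.

The second result is the limiting absorption principle for Faddeev's Green operator (\cite{W2}, see also \cite{Is}).

\begin{proposition}\label{green}
For $\gamma\in\mathbb S^2$, $r\ge r_1>0$ and $\operatorname{Im}z>0$, let $G(r,z)$ be the Fourier multiplier $(\xi^2+2z\gamma\cdot\xi-r^2)^{-1}$. As operators from $L^2_s$ to $L^2_{-s}$, $s>1/2$, $G$ and $DG$ are holomorphic in $z$ and continuous up to the real axis, and $(r+|z|)\|G\|+\|DG\|\le C(r_1,s)$. For real $z$ the multiplier is $(\xi^2+2z\gamma\cdot\xi-r^2+i0\,\gamma\cdot\xi)^{-1}$.
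\end{proposition}

\section{Statement of the results.}

Let $r_0\ge0$. We consider a continuous $2\times2$ matrix function $f(l,k;E)$, defined for real $E$ with $\nu>r_0$ and for $l,k\in\Sigma_E$, $l\ne k$. We denote by $F=F(E)$ the operator on $\Sigma_E$ with kernel $f$.

\begin{condition}\label{U}
The operator $S(E)=I+F(E)$ is unitary for the norm (\ref{norm}).
\end{condition}

\begin{condition}\label{H}
There are continuous matrix functions $c_j^\pm(p,v)$, $j\ge0$, of $v\in\mathbb S^2$ and $p\in v^\perp\setminus\{0\}$, such that for all $N,M\ge0$ and $r_1>r_0$,
\begin{equation}
\Big|f(l,k;E)-\sum_{j<N}\kappa^{-j}c_j^\pm\Big(l-k,\pm\frac{l+k}{|l+k|}\Big)\Big|\le C|E|^{-N}w_M(l-k),\qquad \pm E>0,\ \nu\ge r_1,\ l\neq-k. \label{exp}
\end{equation}
Moreover, $c_0^\pm=\mathcal F_v(J^\pm-1)$, where $J^\pm(y,v)-1$ is a scalar symbol of order $1-\rho$ in $y\in v^\perp$ that depends smoothly on $v$.
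\end{condition}

For $\gamma\in\mathbb S^2$ and real $z$ with $|z|<\nu$ we define the \emph{cap}
\begin{equation}
\cC=\cC(E,\gamma,z)=\{q\in\Sigma_E:(\sgn E)(q\cdot\gamma-z)>0\}.
\end{equation}
Its \emph{radius} is the radius $r=\sqrt{\nu^2-z^2}$ of the circle $\partial\cC$, so a cap and its complement have the same radius. Let $P=P_\cC$ be multiplication by the characteristic function of $\cC$. A set of caps is \emph{uniformly regular} if the operators $(I+FP)^{-1}$ exist and are uniformly bounded in the usual norm of $L^2(\Sigma_E;\C^2)$. In that case the kernel $h_\cC$ of $K_\cC=(I+FP)^{-1}F$ solves Faddeev's equation
\begin{equation}
h_\cC(l,k)=f(l,k;E)-\int_\cC f(l,q;E)\,h_\cC(q,k)\,dq. \label{fad}
\end{equation}
We show in Lemma \ref{bounds} that $h_\cC$ is continuous for $l\neq k$ and is $O(w_M(l-k))$.

Take $\gamma\in\mathbb S^2$ and two vectors $\eta\ne\eta'$ in $\gamma^\perp$ of the same length $r$. Put $\mu=\sqrt{m^2+r^2}$ and
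\begin{equation}
E=\frac{\mu}{\cos\tau},\qquad z=\mu\tan\tau,\qquad l=\eta+z\gamma,\qquad k=\eta'+z\gamma,\qquad \cC=\cC(E,\gamma,z). \label{curve}
\end{equation}
Then $\cC$ has radius $r$, and $l,k\in\partial\cC$.

\begin{condition}\label{F}
For every $r_1>r_0$ the caps of radius at least $r_1$ are uniformly regular. For all $\gamma,\eta,\eta'$ as above with $r>r_0$, the sum rules
\begin{equation}
\int_0^{2\pi}e^{in\tau}\,\frac{\nu}{|E|}\,h_\cC(l,k)\,d\tau=0,\qquad n=2,3,\dots, \label{sum}
\end{equation}
hold along the curve (\ref{curve}).
\end{condition}

The functions $E$ and $z$ in (\ref{curve}) are the values at $\zeta=e^{i\tau}$ of
\begin{equation}
E=\frac{2\mu\zeta}{1+\zeta^2},\qquad z=i\mu\,\frac{1-\zeta^2}{1+\zeta^2}, \label{disc}
\end{equation}
and $\operatorname{Im}z>0$ for $|\zeta|<1$. Since $1+\zeta^2=2\mu\zeta/E$, the sum rules say that $(1+\zeta^2)\,\kappa\,h_\cC(l,k)\in H^\infty$.

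\begin{theorem}\label{main}
(i) Let $V$ and $A$ satisfy (\ref{class}). Then there is $r_0$ such that $f_\bV$ satisfies Conditions \ref{U}, \ref{H} and \ref{F}.

(ii) Let $f$ satisfy Conditions \ref{U}, \ref{H} and \ref{F} with some $r_0\ge0$. Then there are real $V$ and $A$ that satisfy (\ref{class}) and
\[
f(l,k;E)=f_\bV(l,k;E)\qquad\text{for all $E$ with }\nu>r_0 .
\]
The functions $V$ and $B=\operatorname{rot}A$ are unique. They are determined by
\begin{equation}
\hat V(p)+v\cdot\hat A(p)=i(2\pi)^{1/2}\big(\mathcal F_v\log J^\pm\big)(p),\qquad p\perp v, \label{rec}
\end{equation}
where the logarithm vanishes at infinity.
\end{theorem}

\begin{corollary}
Identify two functions $f$ if they agree for all large $|E|$. Then $(V,B)\mapsto f_\bV$ is a bijection from the fields of the class (\ref{class}) onto the functions that satisfy Conditions \ref{U}--\ref{F} for some $r_0$.
\end{corollary}

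\begin{rem}\rm
For large $r_0$ the uniform regularity in Condition \ref{F} follows from the other two conditions (Lemma \ref{regular}). The sum rules do not. For example, let $\Pi(E)$ be the orthogonal projection in $\mathcal H(E)$ onto a constant two-component spinor, and let $S(E)=\exp(ie^{-E^2}\Pi(E))$. Conditions \ref{U} and \ref{H} hold with all $c_j^\pm=0$, so (\ref{rec}) gives $V=0$ and $B=0$, but $S(E)\ne I$.
\end{rem}

\section{The equations on caps.}

\subsection{Identities and estimates.}

For a kernel $a$ on $\Sigma_E$ put $\|a\|_M=\sup|a(l,k)|/w_M(l-k)$. If $M\ge3$, then $\int_{\Sigma_E}w_M(q-k)\,dq\le C$. Also, one of $|l-q|$ and $|q-k|$ is at least $|l-k|/2$. Hence $\|\cdot\|_M$ controls the operator norm, and compositions satisfy $\|ab\|_M\le C_M\|a\|_M\|b\|_M$, with constants independent of $E$.

For $K=K_\cC$ we have $K=F-FPK=F-KPF$ and $(I+FP)^{-1}=I-KP$. For two amplitudes, or for two caps, these relations give
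\begin{align}
K_1-K_2&=(I-K_1P)(F_1-F_2)(I-PK_2), \label{diffF}\\
K_{\cC'}-K_\cC&=-K_{\cC'}(P_{\cC'}-P_\cC)K_\cC. \label{diffC}
\end{align}
By (\ref{diffF}), if we add to $F$ an operator $X$ that is small in $\|\cdot\|_M$, then $K$ changes by
\begin{equation}
\sum_{j\ge0}\big(-(I-KP)XP\big)^j(I-KP)X(I-PK). \label{series}
\end{equation}
We write $f^{\rm s}=\frac12\tr f$ for the scalar part of $f$. Under Condition \ref{H}, $\|f-f^{\rm s}\|_M=O(|E|^{-1})$.

\begin{lemma}\label{bounds}
Let $f$ satisfy Condition \ref{H}, and let the caps of radius at least $r_1>r_0$ be uniformly regular. For these caps $\|h_\cC\|_M\le C_M$ for all $M$, and $h_\cC(l,k)$ is continuous in all its arguments for $l\ne k$. Moreover, $(I+FP)^{-1}$ is uniformly bounded for the norm (\ref{norm}).
\end{lemma}

\begin{proof}
Each composition with $F$ weakens the diagonal singularity by $\rho-1$. So there is $n$ such that the kernels of $(FP)^n$ and $(PF)^n$ are $O(\langle l-k\rangle^{-M})$ for all $M$. We have
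\[
K=\sum_{j=0}^{2n-1}(-FP)^jF+(FP)^nK(PF)^n .
\]
Multiplying a kernel by $l_i-k_i$ amounts to taking a commutator with the $i$-th coordinate. The coordinates commute with $P$, and their repeated commutators with $F$ are uniformly bounded. Hence so are their repeated commutators with $K$. By Leibniz's rule and Schwarz's inequality, the kernel of the last term is $O(\langle l-k\rangle^{-M})$ for all $M$. This proves the bound. Continuity follows from the same formula, since the singularities are uniformly integrable.

It remains to prove the last assertion for large $|E|$. By (\ref{series}), $h_\cC$ differs from a scalar kernel by $O(|E|^{-1})$ in $\|\cdot\|_4$. Let $\Theta(k)=|Q(k)|^{1/2}$. Then $|\Theta(l)|\,|\Theta(k)^{-1}|\le C|E|$, and
\[
|\Theta(l)\Theta(k)^{-1}|^2\le\tr\big(Q(l)Q(k)^{-1}\big)=2+m^{-2}|l-k|^2 .
\]
Therefore $|\Theta(l)h_\cC(l,k)\Theta(k)^{-1}|\le Cw_3(l-k)$, and $K$ is uniformly bounded in $\mathcal H(E)$.
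\end{proof}

In the next two lemmas the caps are as in Lemma \ref{bounds}.

\begin{lemma}\label{unit}
Let Condition \ref{U} hold, and let $\cC'$ be the complement of $\cC$. Then
\begin{equation}
h_\cC(k,l)^*Q(k)+Q(l)\,h_{\cC'}(l,k)=0. \label{herm}
\end{equation}
\end{lemma}

\begin{proof}
The adjoint of $F$ in $\mathcal H(E)$ is $F'=S^{-1}-I$, so the adjoint of $K_\cC$ is $(I+F'P_\cC)^{-1}F'$. Since $S(I+F'P_\cC)=I+FP_{\cC'}$ and $SF'=-F$, this adjoint equals $-K_{\cC'}$.
\end{proof}

\begin{lemma}\label{turn}
Fix $E$, and turn the plane $q\cdot\gamma=z$ through an angle $\vartheta$ about a line $\ell$ that lies in it and meets $\Sigma_E$ at two points. Let $l\ne k$, and let each of them be either on $\ell$ or off $\partial\cC$. Then
\begin{equation}
\frac{d}{d\vartheta}h_\cC(l,k)=-\kappa\int_0^{2\pi}(q\cdot\dot\gamma-\dot z)\,h_\cC(l,q)\,h_\cC(q,k)\,d\phi, \label{ode}
\end{equation}
where $q\in\partial\cC$ has polar angle $\phi$ and the dot denotes $d/d\vartheta$.
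\end{lemma}

\begin{proof}
We apply (\ref{diffC}), using $(\vartheta,\phi)$ as coordinates in the region between two nearby circles. The area element, with the sign of $P_{\cC'}-P_\cC$, is $\kappa(q\cdot\dot\gamma-\dot z)\,d\vartheta\,d\phi$. Since $|q\cdot\dot\gamma-\dot z|$ is the distance from $q$ to $\ell$, the singularity of the integrand at $k\in\ell$ is $O(|q-k|^{\rho-2})$, and similarly at $l$. As $\rho>1$, it is uniformly integrable in $\phi$, and we can pass to the limit in the difference quotient.
\end{proof}

\subsection{The limit of large caps.}

In this subsection $f$ satisfies Conditions \ref{U} and \ref{H}. Let $\pm E_n\to\infty$, $k_n\in\Sigma_{E_n}$ and $k_n/E_n\to v$. Near $k_n$ we use as coordinate the projection $x$ of $q-k_n$ on $v^\perp$. We say that kernels $a_n$ on $\Sigma_{E_n}$ \emph{tend to} a continuous function $a$ on $v^\perp\setminus\{0\}$ if $\|a_n\|_3$ is bounded and $a_n(q,q')\to a(x-x')$ locally uniformly for $x\ne x'$. By (\ref{exp}), $f$ and $f^{\rm s}$ tend to $c_0^\pm(\cdot,v)$.

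Condition \ref{U} gives
\[
f(k,l)^*Q(k)+Q(l)f(l,k)+\int f(q,l)^*Q(q)f(q,k)\,dq=0 .
\]
We divide by $E_n$ and pass to the limit. Since $Q/E_n\to I-\sigma\cdot v\neq0$, we get $|J^\pm|=1$. Hence $J^\pm$ has a unique continuous logarithm that vanishes as $|y|\to\infty$. It is a purely imaginary symbol of order $1-\rho$, smooth in $v$. We put
\[
\varphi^\pm(\cdot,v)=\mathcal F_v\log J^\pm,\qquad\text{so that}\qquad \delta+c_0^\pm=e^{\varphi^\pm}.
\]
Here and below, exponentials of functions on $v^\perp$ are taken in the convolution algebra of measurable functions that are $O(w_3)$, with the unit $\delta$ adjoined. The convolution of two such functions is continuous away from the origin.

We first solve the model problem. Let $\delta+c=e^\varphi$ be scalar, and let $P$ be the characteristic function of a half-plane in $v^\perp$. Let $\varphi_+$ be the restriction of $\varphi$ to the translate of this half-plane whose boundary contains $0$, and let $\varphi_-=\varphi-\varphi_+$. We identify functions with convolution operators. Then
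\begin{equation}
I+cP=e^{\varphi_-}\big(e^{\varphi_+}P+e^{-\varphi_-}(I-P)\big). \label{wh}
\end{equation}
The operators $e^{\pm\varphi_+}$ preserve the range of $P$, and $e^{\pm\varphi_-}$ preserve the range of $I-P$. So $I+cP$ is invertible in $L^1$ and in $L^2$, and the norm of the inverse is at most $2\exp(2\|\varphi\|_{L^1})$. The same is true for $P=0$ and $P=I$.

\begin{lemma}\label{regular}
There is $r_1$ such that the caps of radius at least $r_1$ are uniformly regular.
\end{lemma}

\begin{proof}
Suppose not. As $F$ is compact, there are caps $\cC_n\subset\Sigma_{E_n}$ with radii tending to infinity, and unit vectors $u_n$, such that $(I+F_nP_n)u_n\to0$. Let $\sum\chi_j^2=1$ be a partition of unity in $\R^3$ with supports of diameter at most $L$, such that $\sum|\chi_j(q)-\chi_j(q')|^2\le C|q-q'|^2/L^2$. Schur's test gives $\sum_j\|[F_n,\chi_j]P_nu_n\|^2\le C/L^2$. So for some $j=j(n)$ the normalized vector $u_n'=\chi_ju_n/\|\chi_ju_n\|$ satisfies
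\[
\|(I+F_nP_n)u_n'\|\le C/L+o(1).
\]
Choose $k_n\in\operatorname{supp}u_n'$. Along a subsequence $E_n$ has constant sign, $k_n/E_n\to v$, and $P_n$ converges almost everywhere to the characteristic function $P$ of a half-plane, of the plane, or of the empty set. On functions supported in a fixed disc, convolution with $c_0^\pm$ is compact, and $F_nP_n$ converges in norm to $c_0^\pm P$. Hence $\|(I+c_0^\pm P)u_n'\|\le C/L+o(1)$. For large $L$ this contradicts the bound that follows from (\ref{wh}), which is uniform in $v$ and $P$.
\end{proof}

A \emph{flat sequence} consists of caps $\cC_n\subset\Sigma_{E_n}$ with $\pm E_n>0$ and radii tending to infinity, and of points $l_n,k_n\in\partial\cC_n$ with $k_n/E_n\to v$ and $l_n-k_n\to p\ne0$. Consider the series (\ref{series}) with $f^{\rm s}$ in place of $f$, where $X$ has the matrix kernel $a$. We write its value at $(l_n,k_n)$ as
\[
L_n[a]+L_n[a,a]+O(\|a\|_3^3),
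\]
where $L_n[\cdot]$ is linear and $L_n[\cdot,\cdot]$ is bilinear and symmetric. All bounds are uniform over the caps of large radius.

\begin{lemma}\label{limit}
Along a flat sequence, $h_{\cC_n}(l_n,k_n)\to\varphi(p)$, where $\varphi=\varphi^\pm(\cdot,v)$. If $a_n$ tends to $a$, $b_n$ tends to $b$, and the $b_n$ are scalar, then
\begin{equation}
L_n[a_n]\to(e^{-\varphi}*a)(p),\qquad L_n[a_n,b_n]\to-\tfrac12\,(e^{-2\varphi}*a*b)(p). \label{der}
\end{equation}
\end{lemma}

\begin{proof}
Let $f_n$ be any scalar kernels that tend to $c$, where $\delta+c=e^\varphi$ and $\varphi=O(w_3)$ is continuous away from $0$. Suppose that the corresponding solutions $h_n$ of (\ref{fad}) are bounded in $\|\cdot\|_3$. Along a subsequence the caps converge to a half-plane whose boundary contains $0$ and $p$, and $h_n(\cdot,k_n)/w_3$ converges weakly-$*$ to some $h_\infty/w_3$. Passing to the limit in (\ref{fad}), we find that $h_n(q_n,k_n)\to c(x)-(c*Ph_\infty)(x)$ whenever $q_n$ tends to $x\ne0$. So $h_\infty$ is continuous away from $0$, it solves $(I+cP)h_\infty=c$, and $h_n(l_n,k_n)\to h_\infty(p)$.

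By (\ref{wh}) the solution is unique, and substitution shows that it is
\[
h_\infty=e^{\varphi_-}-e^{-\varphi_+}=\varphi+\sum_{j\ge2}\frac{\varphi_-^{*j}-(-\varphi_+)^{*j}}{j!}.
\]
For $j\ge2$ each $\varphi_\pm^{*j}$ is continuous away from $0$ and vanishes on one side of the boundary line. So it vanishes at $p$, and $h_\infty(p)=\varphi(p)$ for either choice of the half-plane.

Taking $f_n=f^{\rm s}$ and using (\ref{series}), we get the first assertion. If $a_n$ is scalar, take $f_n=f^{\rm s}+\varepsilon_1a_n+\varepsilon_2b_n$ with small complex $\varepsilon_1,\varepsilon_2$. The numbers $h_n(l_n,k_n)$ are uniformly bounded holomorphic functions of $\varepsilon_1,\varepsilon_2$, and they converge to the value at $p$ of $\varphi+\log\big(\delta+e^{-\varphi}*(\varepsilon_1a+\varepsilon_2b)\big)$. The Taylor coefficients converge too, which gives (\ref{der}). For matrix $a_n$ we apply this to each entry.
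\end{proof}

\section{Necessity of the conditions.}

In this Section $V$ and $A$ satisfy (\ref{class}).

\subsection{The high-energy expansion.}

\begin{proposition}\label{necH}
The amplitude $f_\bV$ satisfies Conditions \ref{U} and \ref{H} with $r_0=0$ and
\begin{equation}
J^\pm(y,v)=\exp\Big(-i\int_{\R}(V+v\cdot A)(y+tv)\,dt\Big). \label{eik}
\end{equation}
\end{proposition}

\begin{proof}
Unitarity was recalled in Section 2. Joint continuity follows from the norm continuity of $S(E)$ and the bounds on derivatives in Proposition \ref{nw}. Put $p=l-k$. Since $|p|\le2\nu$, a term that is $O(|E|^{-q})$ with $q$ large is admissible in (\ref{exp}). So we may suppose that $|p|/\nu$ is small.

We apply Proposition \ref{nw} with $\omega_0=(l+k)/|l+k|$. Then $\omega$ and $\theta$ are $(1-|p|^2/4\nu^2)^{1/2}\omega_0\pm p/2\nu$. The value $\mathbf h^0$ of $\mathbf h_N$ for $\bV=0$ is independent of $y$ and contributes nothing for $p\ne0$. Thus, with $v=(\sgn E)\,\omega_0$,
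\[
f_\bV=(\mathcal F_v\mathbf g)(p)+O(|E|^{1-q}),\qquad \mathbf g=\frac{2E|E|}{m\nu}\,[\mathbf h_N-\mathbf h^0]_{12}.
\]
At $1/\nu=0$ the matrix $\beta$ drops out of $\Lambda(\nu\omega)/2E$ and of $b_j^\pm$, so these matrices are block diagonal there. Therefore $\mathbf g$ is a symbol of order $1-\rho$ that depends smoothly on $v$, $p/\nu$ and $1/\nu$, up to $1/\nu=0$, and the $b_j^\pm$ do not contribute to its value at $1/\nu=0$. For $\Pi=\Lambda(\nu\omega_0)/2E$ we have $\Pi(\alpha\cdot\omega_0)\Pi=(\nu/E)\Pi$ and $[\Pi]_{12}=m/2E$. So at $p/\nu=1/\nu=0$ we get $\mathbf g=J^\pm-1$, with $J^\pm$ given by (\ref{eik}). Taylor's formula in $(p/\nu,1/\nu)$ and (\ref{fourier}) now give (\ref{exp}).
\end{proof}

\subsection{The sum rules.}

\begin{proposition}\label{necF}
Let $r_1>0$, and let the caps of radius at least $r_1$ be uniformly regular for $f_\bV$. Then the sum rules (\ref{sum}) hold for all $r\ge r_1$.
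\end{proposition}

The proof needs two lemmas. We fix $\gamma$, and for $E^2=z^2+\mu^2$, $\operatorname{Im}z\ge0$, we put
\[
\cG(r,z,E)=\big(\alpha\cdot(D+z\gamma)+m\beta+E\big)\,G(r,z).
\]
By Proposition \ref{green}, this operator is bounded from $L^2_{\rho/2}$ to $L^2_{-\rho/2}$ uniformly for $r\ge r_1$. For real $z$ and $\cC=\cC(E,\gamma,z)$, a comparison of the multipliers gives
\[
\cG_\cC:=e^{iz\gamma\cdot x}\,\cG\,e^{-iz\gamma\cdot x}=R_0(E+i0)-2\pi i\,\Gamma_0^*P_\cC\Gamma_0 .
\]
Let $T_\cC=T+2\pi i\,T\Gamma_0^*P(I+FP)^{-1}\Gamma_0T$. From (\ref{stat}) and the resolvent identity we obtain
\begin{equation}
(I+\bV\cG_\cC)T_\cC=T_\cC(I+\cG_\cC\bV)=\bV,\qquad (I+\bV\cG_\cC)^{-1}=I-T_\cC\cG_\cC,\qquad K_\cC=-2\pi i\,\Gamma_0T_\cC\Gamma_0^*. \label{TC}
\end{equation}
By the last assertion of Lemma \ref{bounds}, $T_\cC$ and $(I+\bV\cG_\cC)^{-1}$ are uniformly bounded for $r\ge r_1$.

\begin{lemma}\label{nopoles}
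For each $r\ge r_1$, the operator $(I+\bV\cG)^{-1}$ in $L^2_{\rho/2}$, with $E$ and $z$ given by (\ref{disc}), is a bounded holomorphic function of $\zeta$ in the unit disc.
\end{lemma}

\begin{proof}
To treat both signs of $E$ at once, we replace $E$ by the matrix
\[
\mathbf E=\begin{pmatrix}0&z+i\mu\\ z-i\mu&0\end{pmatrix},
\]
and consider $\mathcal M(t,r,z)=I+t\bV\cG(r,z,\mathbf E)$ in $L^2_{\rho/2}\otimes\C^2$, for $0\le t\le1$. The eigenvalues of $\mathbf E$ are $\pm E$. For real $z$ it is Hermitian, so $\mathcal M$ is the orthogonal sum of the operators $I+t\bV\cG(r,z,\pm E)$.

Apply Lemma \ref{regular} and (\ref{TC}) to the potential $t_0\bV$. We see that $\mathcal M(t_0,r,z)^{-1}$ is uniformly bounded for real $z$ and $r\ge r(t_0)$. By perturbation the same holds, with the same $r(t_0)$, for $t$ near $t_0$. By compactness, one radius $r_2\ge r$ serves for all $t\in[0,1]$.

Join $(0,r_2)$ to $(1,r_2)$ and then to $(1,r)$ by segments. Along this path $\mathcal M^{-1}$ is uniformly bounded for real $z$. The dilation $u(x)\mapsto u(x/r)$ transforms $\mathcal M(t,r,rz)$ into
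\[
I+tr^{-1}\bV(x/r)\Big(\alpha\cdot(D+z\gamma)+\frac mr\beta+\begin{pmatrix}0&z+i\mu/r\\ z-i\mu/r&0\end{pmatrix}\Big)G(1,z).
\]
By (\ref{class}), this is a continuous path in the Banach algebra of bounded holomorphic operator functions on $\operatorname{Im}z>0$ that are continuous up to the real axis. It starts at $I$. By the maximum principle, wherever the inverse exists in this algebra, its norm is bounded by a constant that does not depend on the point of the path. Hence invertibility propagates along the whole path. Finally, $\mathcal M^{-1}$ commutes with $\mathbf E$, and we restrict it to an eigenspace of $\mathbf E$.
\end{proof}

For $\rho\le3$ plane waves do not belong to $L^2_{-\rho/2}$, so we must show that $T_\cC$ has a kernel that can be restricted to $\partial\cC$. Let $\hat T_\cC(\xi',\xi)$ be the distribution kernel of $T_\cC$ in the momentum representation.

\begin{lemma}\label{offshell}
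Fix a curve (\ref{curve}) with $r\ge r_1$. In a ball of fixed radius about $(l,k)$, the kernel $\hat T_\cC$ is continuous and is bounded by a constant independent of $\tau$.
\end{lemma}

\begin{proof}
Choose cut-off functions $\chi_0,\dots,\chi_N$ that are translates by $k$ of fixed smooth functions. We require that they are supported within distance $\min(1,r,|l-k|)/3$ of $k$, that $\chi_0=1$ near $k$, and that $\chi_{j+1}=1$ near $\operatorname{supp}\chi_j$. Given $u_0$ with $\hat u_0$ supported where $\chi_0=1$, put
\[
u_j=-\chi_j(D)\cG_\cC\bV u_{j-1},\qquad a=\sum_{j=0}^{N-1}u_j,\qquad g=\sum_{j=1}^N(1-\chi_j(D))\bV u_{j-1},\qquad b=\cG_\cC g-u_N .
\]
Then $(I+\cG_\cC\bV)a=u_0+b$, and so $T_\cC u_0=\bV a-T_\cC b$. Define $u_j',a',g',b'$ in the same way near $l$, with $\cG_\cC^*$ in place of $\cG_\cC$. For Schwartz functions $u_0,u_0'$ we get
\begin{equation}
(T_\cC u_0,u_0')=(\bV a,u_0')+(u_N,\bV a')-(g,u_0'+b'-a')+(T_\cC b,b'). \label{pair}
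\end{equation}
It suffices to show that the right-hand side is bounded and continuous in $(\xi',\xi)$ when $u_0$ and $u_0'$ are plane waves with momenta $\xi$ and $\xi'$.

Write $x=(y,t)$, with the $t$-axis along $k$, and let $\tilde u(\xi_\perp,t)$ be the Fourier transform in $y$. Let $X_q$ and $Y_q$ be the spaces with the norms $\|\int|\tilde u|\,dt\|_{L^q}$ and $\|\sup_t|\tilde u|\|_{L^q}$. The multiplier of $\chi_j(D)\cG_\cC$ is a smooth compactly supported function, with derivatives bounded uniformly in $\tau$, times $\big(\xi_3-\sqrt{\nu^2-\xi_\perp^2}\pm i0\big)^{-1}$, where the sign depends only on $\xi_\perp$. Its inverse Fourier transform in $\xi_3$ is bounded. Thus $\chi_j(D)\cG_\cC$ maps $X_q$ to $Y_q$.

A dyadic decomposition gives $\int|\tilde\bV(\xi_\perp,t)|\,dt\le Cw_3(\xi_\perp)$. So $\bV e^{i\xi\cdot x}$ depends continuously on $\xi$ in $X_1$. By Young's inequality, $\bV$ maps $Y_q$ to $X_{q'}$ for $0\le1/q-1/q'<(\rho-1)/2$. Therefore $u_j\in Y_1\subset L^2_{-2}$ for $j\geq1$, and $u_N\in Y_2\subset L^2_{-\rho/2}$ if $N$ is large. Also $u_0\in L^2_{-2}$.

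By (\ref{fourier}), $\bV$ maps $L^2_{-2}$ to $L^2_2$ when it is placed between two smooth momentum cut-offs with separated supports, one of them compact. This controls the first two terms of (\ref{pair}). It also gives $g\in L^2_2$, and so $b\in L^2_{-\rho/2}$, which controls the other two terms. All these bounds are uniform in $\tau$, and all the functions depend continuously on $\xi$ or $\xi'$ in the spaces indicated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necF}]
Let $\hat\psi_\varepsilon$ and $\hat\psi'_\varepsilon$ be smooth approximate identities at $\eta'$ and $\eta$, multiplied by constant spinors. By Lemma \ref{nopoles}, $((I+\bV\cG)^{-1}\bV\psi_\varepsilon,\psi_\varepsilon')\in H^\infty$. By Lemma \ref{offshell}, its boundary values converge boundedly to the corresponding entry of $\hat T_\cC(l,k)$. Hence $\hat T_\cC(l,k)\in H^\infty$.

For a density $u$ supported near $k$ or $l$, the function $\Gamma_0^*u$ is the limit in $L^2_{-\rho/2}$ of the functions obtained by mollifying its Fourier transform. So the last formula in (\ref{TC}) holds for the kernels near $(l,k)$, and it reads
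\[
\kappa\,h_\cC(l,k)=-\frac{\pi i}{m}\big[\Lambda(l)\hat T_\cC(l,k)\Lambda(k)\big]_{12}.
\]
By (\ref{disc}), $(1+\zeta^2)^2\kappa h_\cC\in H^\infty$. By Lemma \ref{bounds}, $(1+\zeta^2)\kappa h_\cC$ is bounded on the circle. Since $1+\zeta^2$ is an outer function, $(1+\zeta^2)\kappa h_\cC\in H^\infty$.
\end{proof}

Part (i) of Theorem \ref{main} follows from Proposition \ref{necH}, Lemma \ref{regular} and Proposition \ref{necF}.

\section{Construction of the potentials.}

The limits in Lemma \ref{limit} do not depend on the side of the circle on which the cap lies. The next lemma uses this to turn the one-sided sum rules into a two-sided condition.

\begin{lemma}\label{poly}
Let $g_\cC(l,k)$ be defined for caps of large radius and $l\neq k$ in $\partial\cC$, and let it satisfy the sum rules (\ref{sum}). Let $j\ge0$ be an integer. Suppose that $|\kappa^jg_\cC(l,k)|\le Cw_3(l-k)$ and that $\kappa^jg\to\psi^\pm(p,v)$ along every flat sequence. Then
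\[
\psi^+(p,v)=\psi^-(p,v)=\psi_0(p)+v\cdot\psi_1(p),\qquad p\cdot\psi_1(p)=0 .
\]
If $j\ge1$, then $\psi_1=0$. If $j\ge2$, then $\psi_0=0$ too.
\end{lemma}

\begin{proof}
Fix $p\ne0$ and an orthonormal basis $e,\gamma$ of $p^\perp$. In (\ref{curve}) take $\eta=se+p/2$ and $\eta'=se-p/2$, and let $s\to+\infty$. For $\cos\tau\ne0$ we get a flat sequence with $v=e\cos\tau+\gamma\sin\tau$. The functions $\mu^j\nu|E|^{-1}g_\cC(l,k)$ converge boundedly to
\[
u(\tau)=(\cos\tau)^j\,\psi^{\sgn\cos\tau}(p,\,e\cos\tau+\gamma\sin\tau).
\]
Hence $\int_0^{2\pi}e^{in\tau}u(\tau)\,d\tau=0$ for $n\ge2$. Replacing $\gamma$ by $-\gamma$, we get the same for $u(-\tau)$. The functions $\psi^\pm$ are continuous, because they are limits along all flat sequences. So $u$ is a trigonometric polynomial of degree at most one.

If $j=0$, then $\psi^+$ and $\psi^-$ are restrictions of one affine function to opposite half-circles. If $j\ge1$, then $u$ vanishes to order $j$ at $\tau=\pm\pi/2$. So $u$ is a multiple of $\cos\tau$, and $u=0$ for $j\ge2$. Rotating $e$, we obtain the assertions on the whole circle.
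\end{proof}

\begin{proposition}\label{formal}
Let $f$ satisfy Conditions \ref{U}--\ref{F}. There are real $V$ and $A$ that satisfy (\ref{class}) and (\ref{rec}), such that $\|f-f_\bV\|_M=O(|E|^{-N})$ for all $M$ and $N$.
\end{proposition}

\begin{proof}
We compare the coefficients in (\ref{exp}) order by order.

\emph{Order zero.} By Lemmas \ref{limit} and \ref{poly}, $\varphi^\pm(p,v)=\psi_0(p)+v\cdot\psi_1(p)$. Choose, locally in $p/|p|$, a smooth orthonormal basis $v_1,v_2$ of $p^\perp$. Then
\[
2\psi_0(p)=\varphi^+(p,v_1)+\varphi^+(p,-v_1),\qquad 2\psi_1(p)=\sum_{i=1,2}\big(\varphi^+(p,v_i)-\varphi^+(p,-v_i)\big)v_i .
\]
So $\psi_0$ and $\psi_1$ satisfy (\ref{fourier}). We define $\hat V=i(2\pi)^{1/2}\psi_0$ and $\hat A=i(2\pi)^{1/2}\psi_1$. These potentials satisfy (\ref{class}) and (\ref{rec}), and they are real because $\log J^\pm$ is purely imaginary. By (\ref{eik}), $f$ and $f_\bV$ have the same $c_0^\pm$.

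Let $d_j^\pm$ be the differences of the coefficients of $f$ and $f_\bV$, and let $g_\cC$ be the difference of the corresponding solutions of (\ref{fad}). By part (i) of Theorem \ref{main}, $g$ satisfies the sum rules for large $r$. Suppose that $j\ge1$ and that $d_i^\pm=0$ for $i<j$. Then $\kappa^j(f-f_\bV)$ tends to $d_j^\pm$. By (\ref{diffF}), (\ref{series}) and (\ref{der}), Lemma \ref{poly} applies to $g$, with
\begin{equation}
\psi^\pm=e^{-\varphi}*d_j^\pm. \label{psi}
\end{equation}
For $j\ge2$ it gives $d_j^\pm=0$. So it only remains to prove that $d_1^\pm=0$.

\emph{Order one.} For $j=1$, Lemma \ref{poly} gives $\kappa g\to\psi_0(p)$, where $\psi_0$ now denotes a $2\times2$ matrix. Relation (\ref{herm}) is linear, so it holds for $g$. In the limit it becomes
\[
\psi_0(-p)^*(I-\sigma\cdot v)+(I-\sigma\cdot v)\psi_0(p)=0\qquad\text{for all unit }v\perp p .
\]
Adding the relations for $v$ and $-v$, we get $\psi_0(-p)^*=-\psi_0(p)$. Then $\psi_0(p)$ commutes with $\sigma\cdot v$ for all $v\perp p$, so it is scalar. By (\ref{psi}), $d_1^\pm$ is scalar too.

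We now go one order further in the traceless part. We can write
\[
f=f^{\rm s}+\kappa^{-1}a,\qquad f_\bV=f^{\rm s}+\kappa^{-1}(a+b)+\kappa^{-2}a',
\]
where $a$ and $a'$ are traceless and $b$ is scalar. By (\ref{exp}), these three kernels tend to limits that depend only on $v$ and $\sgn E$. By (\ref{series}),
\[
-g_{\cC_n}(l_n,k_n)=\kappa^{-1}L_n[b]+\kappa^{-2}\big(L_n[b,b]+L_n[a']+2L_n[a,b]\big)+O(|\kappa|^{-3}).
\]
The terms $L_n[b]$ and $L_n[b,b]$ are scalar. By (\ref{der}), Lemma \ref{poly} applies with $j=2$ to the traceless part of $g$. Hence that part is $o(\kappa^{-2})$ along every flat sequence. With $\cC_n'$ the complement of $\cC_n$, this means that
\[
\kappa\,g_{\cC_n}(k_n,l_n)^*=x_n+o(|\kappa|^{-1}),\qquad \kappa\,g_{\cC_n'}(l_n,k_n)=y_n+o(|\kappa|^{-1}),
\]
where $x_n$ and $y_n$ are scalars and $y_n\to\psi_0(p)$. Now (\ref{herm}) gives
\[
x_n(E_n-\sigma\cdot k_n)+y_n(E_n-\sigma\cdot l_n)\to0 .
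\]
Taking the trace, we get $x_n+y_n\to0$. Put $p_n=l_n-k_n$, so that $l_n\cdot p_n=-k_n\cdot p_n=|p_n|^2/2$. Multiplying by $\sigma\cdot p_n$ and taking the trace, we get $x_n-y_n\to0$. Therefore $\psi_0=0$, and $d_1^\pm=0$.
\end{proof}

\section{Uniqueness of the amplitude with a given expansion.}

\subsection{Unique continuation from infinity.}

\begin{proposition}\label{carl}
Let $f_1$ and $f_2$ satisfy Conditions \ref{H} and \ref{F} with the same $r_0$ and the same coefficients $c_j^\pm$. Then $h_{1,\cC}(l,k)=h_{2,\cC}(l,k)$ for every cap of radius $r>r_0$ and all $l\ne k$ in $\partial\cC$.
\end{proposition}

\begin{proof}
Fix $r_3>r_2>r_0$, and consider radii $r\ge r_2$. Let $Y_j(\gamma,\eta,\eta';\zeta)$ be the holomorphic extension of $\kappa h_{j,\cC}(l,k)$ to the unit disc, and put $W=Y_1-Y_2$ and $p=\eta-\eta'$. Lemma \ref{bounds}, formula (\ref{diffF}) and the maximum principle give, for all $M$ and $N$,
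\begin{equation}
|(1+\zeta^2)Y_j|\le C_M\,r\,w_M(p),\qquad |(1+\zeta^2)W|\le C_{M,N}\,r^{-N}w_M(p). \label{max}
\end{equation}
By Poisson's formula these functions are continuous in all variables for $|\zeta|<1$ and $p\ne0$.

\emph{The $\bar\partial$-equation.} Fix $p\ne0$. Let $\vartheta$ be the polar angle of $\gamma$ in $p^\perp$, and let $e=d\gamma/d\vartheta=p\times\gamma/|p|$. Then $\eta=se+p/2$ and $\eta'=se-p/2$, where $s\in\R$ and $r^2=s^2+|p|^2/4$. When the cap turns about the line through $l$ and $k$, we have $\dot z=s$, $\dot s=-z$ and $\dot\tau=s/\mu$. So for $|\zeta|=1$, $\zeta\ne\pm i$, Lemma \ref{turn} says that
\begin{equation}
ZY_j(\eta,\eta')=-\int_0^{2\pi}(\eta''\cdot e-s)\,Y_j(\eta,\eta'')\,Y_j(\eta'',\eta')\,d\phi'',\qquad Z=\partial_\vartheta-z\,\partial_s+\frac{is}{\mu}\,\zeta\partial_\zeta, \label{dbar}
\end{equation}
where $\eta''\in\gamma^\perp$ has length $r$ and polar angle $\phi''$.

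Pair the difference of the two sides of (\ref{dbar}) with a test function of $(\vartheta,s)$. By (\ref{max}) we get a holomorphic function of $\zeta$ of polynomial growth at the circle, whose distributional boundary values vanish on an arc. So it is zero, and (\ref{dbar}) holds in the disc. Since $ZE=0$, we can use $E$ as a variable in place of $\zeta$, and fix it. Then $Z=\partial_\vartheta-z\partial_s$.

We fix $E\in(-m,m)$. Then $\zeta$ is real and $z=i\lambda$, where $\lambda=\sqrt{\mu^2-E^2}$ is comparable to $r$. Put
\[
\lambda_0=(|p|^2/4+m^2-E^2)^{1/2},\qquad s=\lambda_0\sinh t .
\]
Then $\lambda_0$ is comparable to $\langle p\rangle$, and
\begin{equation}
\lambda=\lambda_0\cosh t,\qquad Z=\partial_\vartheta-i\partial_t,\qquad \partial_t^2\log\lambda=\lambda_0^2/\lambda^2. \label{cyl}
\end{equation}

\emph{A bound for $ZW$.} The number $|\eta''\cdot e-s|$ is a height of a triangle inscribed in a circle of radius $r$, so it equals $|\eta-\eta''|\,|\eta''-\eta'|/2r$. We subtract the equations (\ref{dbar}) for $j=1,2$ and use (\ref{max}). With $d\eta''$ denoting arc length, we get
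\begin{equation}
|ZW(\eta,\eta')|\le\frac C\lambda\int|\eta-\eta''|\,w_3(\eta-\eta'')\;|\eta''-\eta'|\,|W(\eta'',\eta')|\,d\eta''+\dots, \label{ZW}
\end{equation}
where the dots stand for the symmetric term, which contains $W(\eta,\eta'')$.

Since $\rho>1$, we can choose $a$ with $\max(1,5/2-\rho)<a<3/2$. Put $\varpi(p)=\min(1,|p|)^a$. Then $\langle p\rangle\varpi w_3$ is square integrable on the circle. We claim that, for each $r$ and $\gamma$,
\begin{equation}
\|\varpi ZW\|_{L^2(d\phi\,d\phi')}\le\frac C\lambda\,\|\langle p\rangle\varpi W\|_{L^2(d\phi\,d\phi')}, \label{ZW2}
\end{equation}
where $\phi$ and $\phi'$ are the polar angles of $\eta$ and $\eta'$. To see this, fix $\eta'$ and put $p'=\eta''-\eta'$. As $\varpi(p)\le C(\varpi(p')+\varpi(p-p'))$, the kernel that arises from (\ref{ZW}) satisfies
\[
\varpi(p)\,|p-p'|\,w_3(p-p')\,\frac{|p'|}{\langle p'\rangle\varpi(p')}\le C|p-p'|\,w_3(p-p')+C\langle p-p'\rangle^{-2}\min(1,|p'|)^{1-a}.
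\]
Schur's test applies to the first term, and to the second term for $|p'|\ge1$. For $|p'|\le1$ the second term is a Hilbert--Schmidt kernel, because $a<3/2$. The bounds are uniform in $r$, and (\ref{ZW2}) follows.

\emph{The Carleman estimate.} Let $u(\vartheta,t)$ and $Zu$ decay faster than any power of $\lambda$, and put $\Psi=N\log\lambda$. Then $e^\Psi Zu=-i\big(\partial_t+(i\partial_\vartheta-\Psi')\big)e^\Psi u$. Here $\partial_t$ is antisymmetric, $i\partial_\vartheta-\Psi'$ is symmetric, and $[i\partial_\vartheta-\Psi',\partial_t]=\Psi''$. By (\ref{cyl}), after mollification if necessary,
\begin{equation}
N\iint\lambda_0^2\,\lambda^{2N-2}|u|^2\,d\vartheta\,dt\le\iint\lambda^{2N}|Zu|^2\,d\vartheta\,dt. \label{car}
\end{equation}
We take $u=\chi(r)W$, where $\chi$ is smooth, $\chi=0$ for $r\le r_2$ and $\chi=1$ for $r\ge r_3$. We multiply (\ref{car}) by $\varpi(p)^2|p|^{-2}$ and integrate over $p\in\R^3$. The measure that appears is
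\[
|p|^{-2}\,dp\,d\vartheta\,dt=\frac r\lambda\,dr\,d\gamma\,d\phi\,d\phi' .
\]
Indeed, write $|p|=2r\sin b$ and $s=r\cos b$, and let $\phi_0$ be the polar angle of $e$ in $\gamma^\perp$. Then $d|p|\,ds=2r\,dr\,db$ and $d\phi\,d\phi'=2\,d\phi_0\,db$. Moreover $d(p/|p|)\,d\vartheta=d\gamma\,d\phi_0$, since both are the invariant measure on orthonormal pairs.

We can therefore apply (\ref{ZW2}) for each $r$ and $\gamma$. With norms taken in this measure, we obtain
\[
N\,\|\lambda^{N-1}\langle p\rangle\varpi\chi W\|^2\le C\,\|\lambda^{N-1}\langle p\rangle\varpi\chi W\|^2+C\lambda(r_3)^{2N}.
\]
The last term comes from $Z\chi$. The norms are finite by (\ref{max}), and $C$ is independent of $N$. Letting $N\to\infty$, we find that $W=0$ for $r>r_3$. This holds for all $E\in(-m,m)$, and hence for all $\zeta$. Finally, $r_3>r_0$ was arbitrary.
\end{proof}

\subsection{Recovery of the amplitude from great circles.}

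\begin{proposition}\label{great}
Let $f_1$ and $f_2$ be as in Lemma \ref{bounds}, and fix $E$ with $\nu\ge r_1$. Suppose that $h_{1,\cC}(l,k)=h_{2,\cC}(l,k)$ for every hemisphere $\cC\subset\Sigma_E$ and all $l\neq k$ in $\partial\cC$. Then $f_1=f_2$ at the energy $E$.
\end{proposition}

\begin{proof}
The constants may now depend on $E$. As only the bound $|h_{j,\cC}(l,k)|\le C|l-k|^{\rho-3}$ is used, we may suppose that $\rho<2$. Let $g_\gamma=h_{1,\cC}-h_{2,\cC}$ for $\cC=\cC(E,\gamma,0)$. Fix $l\in\Sigma_E$, and put
\[
x(\gamma)=|\gamma\cdot l|/\nu,\qquad b(k)=|k\times l|/\nu^2,\qquad U(t)=\sup\big\{b(k)^{3-\rho}|g_\gamma(l,k)|:\ k\perp\gamma,\ 0<x(\gamma)\le t\big\}.
\]
The function $U$ is bounded, and $x(\gamma)\le b(k)$ for $k\perp\gamma$.

Turn $\gamma$ about the axis through $k$. By Lemma \ref{turn} and the hypothesis, for $x=x(\gamma)>0$,
\[
\Big|\frac{d}{d\vartheta}g_\gamma(l,k)\Big|\le C\int_0^{2\pi}|q-k|^{\rho-2}|g_\gamma(l,q)|\,d\phi\le CU(x)\int_0^{2\pi}|q-k|^{\rho-2}b(q)^{\rho-3}\,d\phi\le CU(x)\,b(k)^{\rho-2}x^{\rho-2}.
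\]
For the last inequality we split the integral at $|q-k|=\nu b(k)/2$. On the near part $b(q)\ge b(k)/2$. On the far part we use that $b(q)$ is comparable to $x+|\sin\phi|$ for a suitable origin of $\phi$, so that $\int b(q)^{\rho-3}d\phi\le Cx^{\rho-2}$.

During the rotation $x=b(k)|\sin\vartheta|$, and $g_\gamma(l,k)=0$ when $x=0$. We integrate from the nearest such position. Since $b/\sqrt{b^2-x^2}$ decreases in $b$, we get, for $x(\gamma)=t>0$,
\[
b(k)^{3-\rho}|g_\gamma(l,k)|\le C\int_0^t\frac{t\,x^{\rho-2}}{\sqrt{t^2-x^2}}\,U(x)\,dx .
\]
For every $t_0\ge0$, the integral of this kernel over $(t_0,t)$ tends to $0$ as $t\downarrow t_0$. So if $U$ vanishes on $(0,t_0)$, it vanishes on a longer interval. Hence $U=0$.

We have shown that $g_\gamma(l,k)=0$ whenever $k\in\partial\cC$. In the same way, it vanishes whenever $l\in\partial\cC$. For arbitrary $l\ne k$, Lemma \ref{turn} now shows that $g_\gamma(l,k)$ is constant as the hemisphere turns, until its boundary meets $l$ or $k$, where it is zero. Thus $K_{1,\cC}=K_{2,\cC}$, and $F_1=F_2$ by (\ref{diffF}).
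\end{proof}

\subsection{Proof of Theorem \ref{main}.}

Part (i) was proved in Section 5. Let $f$ be as in part (ii), and let $\bV$ be given by Proposition \ref{formal}. Then $f$ and $f_\bV$ have the same coefficients $c_j^\pm$, and both satisfy Condition \ref{F} above some radius. A hemisphere of $\Sigma_E$ has radius $\nu$. So by Propositions \ref{carl} and \ref{great}, $f=f_\bV$ for all large $|E|$.

Let $r_*$ be the infimum of the numbers $r>r_0$ such that $f=f_\bV$ for $\nu>r$, and suppose that $r_*>r_0$. The norm of $F(E)-F_\bV(E)$ is continuous in $E$ and vanishes for $\nu\ge r_*$. The caps of radius at least $(r_0+r_*)/2$ are uniformly regular for $f$. Hence, for small $\varepsilon>0$, the caps of radius at least $r_*-\varepsilon$ are uniformly regular for $f_\bV$. By Proposition \ref{necF}, $f_\bV$ satisfies Condition \ref{F} with $r_*-\varepsilon$ in place of $r_0$. Propositions \ref{carl} and \ref{great} then give $f=f_\bV$ for $\nu>r_*-\varepsilon$, which is a contradiction. So $r_*=r_0$.

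Finally, if the amplitude of a potential of the class (\ref{class}) equals $f$ for large $|E|$, then (\ref{rec}) holds by (\ref{eik}). The even and odd parts of (\ref{rec}) in $v$ determine $\hat V(p)$ and $p\times\hat A(p)$, and hence $V$ and $B$. \rule{0.5em}{0.5em}

\begin{thebibliography}{99}

\bibitem{BC} R. Beals and R. R. Coifman, Multidimensional inverse scatterings and nonlinear partial differential equations, Proc. Sympos. Pure Math. 43 (1985), 45--70.

\bibitem{Co} A. M. Cormack, Representation of a function by its line integrals, with some radiological applications, J. Appl. Phys. 34 (1963), 2722--2727.

\bibitem{ER} G. Eskin and J. Ralston, Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy, Comm. Math. Phys. 173 (1995), 199--224.

\bibitem{Fa} L. D. Faddeev, Inverse problem of quantum scattering theory. II, J. Soviet Math. 5 (1976), 334--396.

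\bibitem{FG} R. P. Feynman and M. Gell-Mann, Theory of the Fermi interaction, Phys. Rev. 109 (1958), 193--198.

\bibitem{HN} G. M. Henkin and R. G. Novikov, The $\bar\partial$-equation in the multidimensional inverse scattering problem, Russian Math. Surveys 42:3 (1987), 109--180.

\bibitem{Is} H. Isozaki, Inverse scattering theory for Dirac operators, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 66 (1997), 237--270.

\bibitem{It} H. T. Ito, High-energy behavior of the scattering amplitude for a Dirac operator, Publ. Res. Inst. Math. Sci. 31 (1995), 1107--1133.

\bibitem{Ju} W. Jung, Geometrical approach to inverse scattering for the Dirac equation, J. Math. Phys. 38 (1997), 39--48.

\bibitem{NA} A. I. Nachman and M. J. Ablowitz, A multidimensional inverse-scattering method, Stud. Appl. Math. 71 (1984), 243--250.

\bibitem{NT} G. Nakamura and T. Tsuchida, Uniqueness for an inverse boundary value problem for Dirac operators, Comm. Partial Differential Equations 25 (2000), 1327--1369.

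\bibitem{NW} I. Naumkin and R. Weder, High-energy and smoothness asymptotic expansion of the scattering amplitude for the Dirac equation and applications, arXiv:1312.0623 (2013).

\bibitem{Ne} R. G. Newton, Inverse Schr\"odinger Scattering in Three Dimensions, Springer, Berlin, 1989.

\bibitem{No} R. G. Novikov, On non-overdetermined inverse scattering at zero energy in three dimensions, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 5 (2006), 279--328.

\bibitem{Si} I. B. Simonenko, Operators of convolution type in cones, Math. USSR-Sb. 3 (1967), 279--293.

\bibitem{W1} R. Weder, Characterization of the scattering data in multidimensional inverse scattering theory, Inverse Problems 7 (1991), 461--489.

\bibitem{W2} R. Weder, Generalized limiting absorption method and multidimensional inverse scattering theory, Math. Methods Appl. Sci. 14 (1991), 509--524.

\bibitem{Ya} D. Yafaev, High energy and smoothness asymptotic expansion of the scattering amplitude, J. Funct. Anal. 202 (2003), 526--570.

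\end{thebibliography}

\end{document}
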